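\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\mE}{\mathcal E}
\newcommand{\ga}{\alpha}
\newcommand{\tga}{\tilde\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}

\begin{document}

\title[First intersection of two renewals]{A short proof of the local asymptotics for the first intersection of two renewals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ and $\sigma$ be independent renewal processes with regularly varying
inter-arrival probabilities, and suppose that $\rho=\tau\cap\sigma$ is recurrent.
Alexander and Berger found the asymptotics of $\bP(\rho_1=n)$ for all values of the two
exponents. We give a short proof of their theorem, in the same generality. All cases
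follow from one exact formula for the probability that $\tau$ and $\sigma$ meet at time
$n$ but avoid each other in the first and last thirds of $(0,n)$. The only outside
ingredients are the renewal theorems for $\tau$ and $\sigma$, on which the statement
already rests, and Karamata's theorems.
\end{abstract}

\maketitle

\section{The first intersection of two renewals}

Let $\tau$ and $\sigma$ be independent renewal processes on the integers, both started at
$0$, and viewed as random sets. Their common points form a third renewal process
$\rho=\tau\cap\sigma$. Its mass function is the product $\bP(n\in\tau)\bP(n\in\sigma)$,
but the law of its first positive point $\rho_1$ is much less accessible. This law matters
for pinning models and for the coupling of renewals; see \cite{AB} for references.

Alexander and Berger \cite{AB} determined the asymptotics of $\bP(\rho_1=n)$. The purpose
of this note is to give a simpler proof of their main theorem. We know of no proof other
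than the original one, and none of the results of \cite{AB} is used below.

\subsection{Setting and notation}

Throughout, $\rho$ is recurrent (hence so are $\tau$ and $\sigma$), and
\begin{equation}\label{hyp}
\bP(\tau_1=n)=\gp(n)\,n^{-(1+\ga)},\qquad \bP(\sigma_1=n)=\tilde\gp(n)\,n^{-(1+\tga)},
\end{equation}
where $0\le\ga\le\tga$ and $\gp,\tilde\gp$ are slowly varying. For $\tau$ we write
\[
p_n=\bP(\tau_1=n),\quad r_n=\bP(\tau_1>n),\quad u_n=\bP(n\in\tau),\quad
U_n=\sum_{k=0}^n u_k,
\]
and $\mu_n=\bE[\tau_1\wedge n]$. A tilde always denotes the corresponding object for
$\sigma$. For $\rho$ we write
\[
f_n=\bP(\rho_1=n),\quad q_n=\bP(\rho_1>n),\quad w_n=u_n\tilde u_n,\quad
W_n=\sum_{k=0}^n w_k .
\]
Mass functions vanish at negative indices, and non-integer indices are rounded down.

By the renewal theorems \eqref{SRT} below, $w_n=\psi^*(n)\,n^{-\theta^*}$ with $\psi^*$
slowly varying and $\theta^*=2-\ga\wedge1-\tga\wedge1$. Recurrence forces $\theta^*\le1$.
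Put
\[
\ga^*=1-\theta^*\ \text{ if }\ga<1,\qquad\qquad \ga^*=\ga\ \text{ if }\ga\ge1 .
\]
Thus $\ga^*\ge0$, and $\ga^*<1$ exactly when $\ga<1$.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.5]{AB}}]\label{main}
Let \eqref{hyp} hold and let $\rho$ be recurrent. As $n\to\infty$:

(i) for $\ga^*\in(0,1)$,
\[
\bP(\rho_1=n)\sim\frac{\ga^*\sin(\pi\ga^*)}{\pi}\,\psi^*(n)^{-1}\,n^{-(1+\ga^*)};
\]

(ii) for $\ga^*=0$,
\[
\bP(\rho_1=n)\sim\Big(\sum_{k=1}^n\frac{\psi^*(k)}{k}\Big)^{-2}\,\frac{\psi^*(n)}{n};
\]

(iii) for $\ga^*\ge1$,
\[
\bP(\rho_1=n)\sim\tilde\mu_n\,p_n+\mu_n\,\tilde p_n
=\frac{\tilde\mu_n\gp(n)+\mu_n\tilde\gp(n)\,n^{\ga-\tga}}{n^{1+\ga^*}} .
\]
\end{theorem}

\begin{rem}
Summing over $n$ gives the asymptotics of $\bP(\rho_1>n)$, that is,
\cite[Theorem 1.3]{AB}. In \cite{AB} these tail asymptotics are an ingredient of the proof;
here they are a consequence.
\end{rem}

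\subsection{Relation to earlier work}

The proof in \cite{AB} has three parts. The tail of $\rho_1$ is found first; for $\ga\ge1$
this takes Frenk's second-order renewal theorems \cite{Frenk} and, for $\ga=1$, separate
upper and lower bounds through truncated processes. Next, a block decomposition shows that
trajectories with $\rho_1=n$ and no macroscopic gap are negligible. Finally, the other
trajectories are stretched at their largest gap, in order to compare $f_n$ with $f_{n+k}$.
The case $\ga^*=0$ also calls on a reverse renewal theorem from \cite{AB0}. The present
proof needs no prior tail asymptotics, no second-order or reverse renewal theorem, and no
estimate on the largest gap.

Several of our devices have precedents. Bender, Lawler, Pemantle and Wilf
\cite[Section 3]{BLPW} study the first return of a random walk by cutting the path into
thirds, dropping the constraint on the middle third, and subtracting a correction. Working
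from both ends of an excursion is an older idea (compare \cite{Kesten,JP}), and it is also
used in \cite[Theorem 1.4]{AB0} and, for an upper bound, in \cite[Lemma 5.1]{AB}. Our
Lemma~\ref{kernel}(a) is a two-ended relative of \cite[Lemma A.2]{GLT} and
\cite[Lemma A.1]{AB}. The trick of lengthening the largest of three pieces, in
Lemma~\ref{kernel}(c), is taken from \cite[Lemma 5.2]{AB}; here it acts on an explicit sum
for one renewal instead of on pairs of non-intersecting trajectories.

\subsection{Idea of the proof and organization}

We forbid intersections only within distance $m\approx n/3$ of $0$ and of $n$. This adds to
$f_n$ a correction $D_n$, which is an explicit convolution. In return, $\tau$ and $\sigma$
no longer interact in the middle third, and each can be summed out there separately. What
is left is a density $J_n+H_n$ for each renewal, where $J_n$ accounts for jumping over the
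middle third and $H_n$ for hitting it.

When $\ga<1$, the density can hardly decrease, and $D_n$ hardly changes, as $n$ grows by
$o(n)$. This is the Tauberian condition needed to read $f_n$ off its generating function.
When $\ga\ge1$, we have $H_n\approx u_n$, and the two terms of Theorem~\ref{main}(iii) are
the two cross terms of $(J_n+H_n)(\tilde J_n+\tilde H_n)$.

Section~\ref{sec:back} lists the classical facts that we use. Section~\ref{sec:ends}
contains the exact formula and two estimates. The two regimes are treated in
Sections~\ref{sec:small} and~\ref{sec:large}.

\section{Background on regular variation and renewal theorems}\label{sec:back}

The letter $C$ denotes a constant that depends only on the laws of $\tau$ and $\sigma$ and
may change from line to line.

\subsection{On regular variation}

The following facts are in \cite[Sections 1.5 and 1.7]{BGT}. Let $a_n\ge0$,
$A_n=\sum_{k\le n}a_k$ and $\hat a(x)=\sum_k a_ke^{-k/x}$.

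Suppose that $a_n$ is regularly varying with index $\beta-1$. Then
$a_{\lambda n}/a_n\to\lambda^{\beta-1}$ locally uniformly in $\lambda>0$, and
$\sup_{k\ge n}a_k\sim a_n$ if $\beta<1$. If $\beta\ge0$, then $A_n$ is regularly varying
with index $\beta$ and $na_n/A_n\to\beta$. If $\sum a_k<\infty$, then $\sum_{k>n}a_k$ is
regularly varying with index $\beta$ and $na_n/\sum_{k>n}a_k\to-\beta$.

Karamata's Tauberian theorem applies to any $a_n\ge0$ and $\beta\ge0$. It says that $A_n$
is regularly varying with index $\beta$ if and only if $\hat a$ is, and that in this case
\begin{equation}\label{Kar}
\hat a(n)\sim\Gamma(1+\beta)\,A_n .
\end{equation}

\subsection{On renewal theorems}

For a recurrent $\tau$ satisfying \eqref{hyp},
\begin{equation}\label{SRT}
u_n\sim
\begin{cases}
p_n/r_n^2&\text{if }\ga=0,\\[2pt]
\frac{\ga\sin(\pi\ga)}{\pi}\,n^{\ga-1}/\gp(n)&\text{if }0<\ga<1,\\[2pt]
1/\mu_n&\text{if }\ga\ge1 .
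\end{cases}
\end{equation}
The first line is due to Nagaev \cite{Nagaev} and the second to Doney
\cite[Theorem B]{Doney}. The third is the classical renewal theorem, extended to infinite
mean by Erickson \cite{Erickson}. In particular $u_n$ is regularly varying with index
$\ga\wedge1-1$.

We record three consequences, which hold for $\sigma$ as well. First, decomposing on the
last renewal in $[0,n]$ gives $\sum_{k\le n}u_kr_{n-k}=1$, and similarly for $\rho$. Hence
\begin{equation}\label{rU}
r_nU_n\le1,\qquad q_nW_n\le1 .
\end{equation}
Second,
\begin{equation}\label{pU}
p_nU_n\le C\,r_nu_n\quad\text{for large }n .
\end{equation}
For $\ga>0$ this holds because $np_n/r_n\to\ga$ and $nu_n/U_n\to\ga\wedge1$. For $\ga=0$
we have $p_nU_n\le p_n/r_n\sim r_nu_n$. Third,
\begin{equation}\label{rU0}
r_nU_n\to0\quad\text{and}\quad q_nW_n\to0\qquad\text{if }\ga\ge1 .
\end{equation}
Indeed, $u_n$ is then slowly varying, $U_n\sim nu_n$, and
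$\hat r(x)\hat u(x)=(1-e^{-1/x})^{-1}\sim x$. By \eqref{Kar}, the sum
$\sum_{k\le n}r_k\sim1/u_n$ is slowly varying, so
$nr_n/2\le\sum_{n/2<k\le n}r_k=o(1/u_n)$. Only the slow variation of $u_n$ was used, so
the argument applies to $\rho$ too.

\section{Avoiding intersections near the two ends}\label{sec:ends}

In this section $m$ is a large integer and $3m\le n\le4m$. All $o(\cdot)$ terms refer to
$m\to\infty$; they are deterministic and uniform in $n$.

\subsection{An exact formula}

Let $g$ be the last point of $\tau$ in $[0,m]$, let $d$ be the next point of $\tau$, and
put $Z=1/r_{m-g}$. Then $\bP(d=x\mid g)=Zp_{x-g}$ for $x>m$. Let $(\tau',\sigma')$ be an
independent copy of $(\tau,\sigma)$, to be thought of as running backwards from $n$.
Primes refer to this copy. Define
\begin{align*}
J_n&=ZZ'\,p_{n-g-g'},\\
H_n&=ZZ'\sum_{x,y>m}p_{x-g}\,u_{n-x-y}\,p_{y-g'}=\bE[u_{n-d-d'}\mid g,g'],\\
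D_n&=\sum_{i,j>m}f_i\,w_{n-i-j}\,f_j,
\end{align*}
and let $\mE=\{\rho_1>m,\ \rho_1'>m\}$. The dependence on $m$ is left implicit.

\begin{lemma}\label{glue}
We have
\begin{equation}\label{key}
f_n+D_n=\bE\big[(J_n+H_n)(\tilde J_n+\tilde H_n)\,;\,\mE\big].
\end{equation}
\end{lemma}

\begin{proof}
We compute in two ways the probability that $\rho$ contains $n$ and misses
$(0,m]\cup[n-m,n)$. On this event, either $\rho_1=n$, or $\rho$ has at least two gaps in
$[0,n]$, the first and the last having lengths $i,j>m$. This gives the left side.

Now let $A,A'\subseteq\{0,\dots,m\}$ contain $0$ and have maxima $a,a'$. Let $\pi(A)$ be
the product of $p_\ell$ over the successive gap lengths $\ell$ of $A$, so that
$\bP(\tau\cap[0,m]=A)=\pi(A)\,r_{m-a}$. Either $\tau$ jumps over $(m,n-m)$, or it has a
first point $x$ and a last point $n-y$ in that interval. Therefore
\begin{align*}
\bP\big(\tau\cap[0,m]=A,\ &\tau\cap[n-m,n]=n-A'\big)\\
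&=\pi(A)\,\pi(A')\Big(p_{n-a-a'}+\sum_{x,y>m}p_{x-a}\,u_{n-x-y}\,p_{y-a'}\Big)\\
&=\bE\big[J_n+H_n\,;\ \tau\cap[0,m]=A,\ \tau'\cap[0,m]=A'\big].
\end{align*}
Multiply this by the same identity for $\sigma$, with sets $B,B'$, and sum over all
choices with $A\cap B=A'\cap B'=\{0\}$. This gives the right side.
\end{proof}

\subsection{Estimates for a single renewal}

We bound $J_n$ and $H_n$ in terms of the weight
\[
V=(1+Z/U_m)(1+Z'/U_m).
\]

\begin{lemma}\label{kernel}
The following statements hold, as do their analogues for $\sigma$.

(a) $H_n\le Cu_n$ and $J_n\le Cp_nU_n^2\,V\le Cu_nV$.

(b) If $\ga\ge1$, then $J_n+|H_n-u_n|\le o(u_n)\,V$.

(c) If $n\le n+k\le4m$ and $k/n\to0$, then
$J_{n+k}+H_{n+k}\ge(1-o(1))(J_n+H_n)$.
\end{lemma}

\begin{proof}
Since $n-g-g'\ge m$ and $ZZ'\le U_n^2V$, \eqref{pU} gives
\[
J_n\le Cp_nU_n^2\,V\le C(r_nU_n)\,u_nV .
\]
By \eqref{rU} and \eqref{rU0}, this proves the claims about $J_n$ in (a) and (b).

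We turn to $H_n$. If $d,d'\le4m/3$, then $m/3\le n-d-d'\le n$. In that case $u_{n-d-d'}$
is at most $Cu_n$, and it is $(1+o(1))u_n$ when $\ga\ge1$. On the other hand,
$\bP(d=x\mid g)\le CZp_n$ for every $x>4m/3$, and $\bP(d>4m/3\mid g)\le CZr_n$. Summing
over $d$ with $d'$ fixed, and using \eqref{pU}, we get
\[
\bE\big[u_{n-d-d'}+u_n\,;\,d>4m/3\ \big|\ g,g'\big]\le CZ(p_nU_n+r_nu_n)\le CZr_n\,u_n .
\]
The same bound holds with $d',Z'$ in place of $d,Z$. Now (a) follows from $Zr_n\le1$, and
(b) follows from $Zr_n\le r_nU_nV$ and \eqref{rU0}.

For (c), note that $J_{n+k}=(1+o(1))J_n$, and write
\[
H_n=ZZ'\sum p_{m-g+i}\;u_j\;p_{m-g'+\ell},
\]
the sum being over $i,\ell\ge1$ and $j\ge0$ with $i+j+\ell=n-2m$. For $k\ge1$, add $k$ to
the largest of $i,j,\ell$ (the first one, in case of a tie). The modified entry becomes the
unique largest one, so this maps the terms of $H_n$ injectively to terms of $H_{n+k}$. Only
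one factor changes, and its index is at least $m/3$, so it is multiplied by $1+o(1)$.
\end{proof}

\subsection{The mean of the weights}

Let $s_x=\bP(x\in\tau,\ \rho_1>x)$ and $S_n=\sum_{x=0}^ns_x$. Decomposing on the last
point of $\rho$ in $[0,x]$ gives
\begin{equation}\label{usw}
u_x=\sum_{k=0}^x w_k\,s_{x-k}.
\end{equation}
On $\{g=x\}$, the conditions $\rho_1>m$ and $\rho_1>x$ are equivalent. So for $x\le m$ we
have $\bP(g=x,\ \rho_1>m)=s_x\,r_{m-x}$, that is,
\begin{equation}\label{Zs}
\bE[Z\,;\,g=x,\ \rho_1>m]=s_x .
\end{equation}

\begin{lemma}\label{weights}
We have $\bE[V\tilde V\,;\,\mE]\le C/W_n^2$.
\end{lemma}

\begin{proof}
By \eqref{Zs}, $\bE[Z\,;\rho_1>m]=S_m$. In the same way,
\[
\bE[Z\tilde Z\,;\,g\le\tilde g,\ \rho_1>m]
=\sum_{0\le x\le y\le m}\bP(x\in\tau,\ \rho_1>x,\ y\in\sigma)\le S_m\tilde U_m ,
\]
where the inequality comes from restarting $\sigma$ at its first point in $[x,\infty)$.
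With the symmetric statements, this gives
\[
\bE\Big[\Big(1+\frac Z{U_m}\Big)\Big(1+\frac{\tilde Z}{\tilde U_m}\Big)\,;\,\rho_1>m\Big]
\le q_m+\frac{2S_m}{U_m}+\frac{2\tilde S_m}{\tilde U_m}.
\]
Each term on the right is at most $C/W_m$: use \eqref{rU} for the first, and note that
$S_mW_m\le U_{2m}\le CU_m$ by \eqref{usw}. The expectation in the lemma is the square of
the left side, and $W_n\le CW_m$.
\end{proof}

\section{Proof of Theorem \ref{main}\lowercase{(i), (ii)}}\label{sec:small}

Here $0\le\ga^*<1$, and $nw_n/W_n\to\ga^*$. The sequence $v_n=w_n/W_n^2$ is regularly
varying with index $-1-\ga^*$. We shall prove that
\begin{equation}\label{goal}
f_n\sim\kappa\,v_n,\qquad\text{where }\ \kappa=\frac1{\Gamma(1+\ga^*)\Gamma(1-\ga^*)} .
\end{equation}
For $\ga^*>0$ this is (i), because $\kappa=\sin(\pi\ga^*)/(\pi\ga^*)$ and
$W_n\sim\psi^*(n)n^{\ga^*}/\ga^*$. For $\ga^*=0$ it is (ii), because $\kappa=1$ and
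$W_n=1+\sum_{k=1}^n\psi^*(k)/k\to\infty$.

\subsection{A Tauberian condition}

We first show that
\begin{equation}\label{slow}
f_{n+k}\ge f_n-o(v_n)\qquad\text{as }n\to\infty\text{ and }k/n\to0,\text{ with }k\ge0 .
\end{equation}
Take $m=\lfloor n/3\rfloor$. By \eqref{key}, Lemma~\ref{kernel}(a) and
Lemma~\ref{weights},
\begin{equation}\label{upper}
f_n\le f_n+D_n\le Cw_n\,\bE[V\tilde V\,;\mE]\le Cv_n .
\end{equation}
Apply \eqref{key} at $n+k$, with the same $m$. Lemma~\ref{kernel}(c) and \eqref{upper}
yield
\[
f_{n+k}+D_{n+k}\ge f_n+D_n-o(v_n).
\]
It remains to see that $D_{n+k}-D_n=o(v_n)$. In the sums defining $D_n$ and $D_{n+k}$ we
have $f_if_j\le Cv_n^2$ by \eqref{upper}, and each value of $i+j$ occurs at most $n$ times.
Hence, for any fixed $\gep\in(0,1)$,
\[
|D_{n+k}-D_n|\le Cnv_n^2\sum_{\ell=0}^n|w_\ell-w_{\ell-k}|
\le Cnv_n^2\,\big(2W_{\gep n}+o(W_n)\big),
\]
since $w_{\ell-k}\sim w_\ell$ uniformly for $\gep n<\ell\le n$. As $nv_nW_n\to\ga^*$, we
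obtain
\[
\limsup|D_{n+k}-D_n|/v_n\le C\ga^*\gep^{\ga^*}.
\]
The right side tends to $0$ with $\gep$ if $\ga^*>0$, and it equals $0$ if $\ga^*=0$. This
proves \eqref{slow}.

\subsection{Identifying the constant}

Differentiating the renewal equation $\hat f=1-1/\hat w$ and using \eqref{Kar}, we find
\[
\sum_kkf_k\,e^{-k/x}=\frac{\sum_kkw_k\,e^{-k/x}}{\hat w(x)^2}
\sim\frac{\Gamma(1+\ga^*)\,x^2w_x}{\Gamma(1+\ga^*)^2\,W_x^2}
=\frac{x^2v_x}{\Gamma(1+\ga^*)} .
\]
This is regularly varying with index $1-\ga^*>0$. By \eqref{Kar} again,
\[
\sum_{k\le n}kf_k\sim\frac{n^2v_n}{\Gamma(1+\ga^*)\Gamma(2-\ga^*)}
\sim\kappa\sum_{k\le n}kv_k .
\]
Since the index is positive, we may take differences: $\sum kf_k\sim\kappa\sum kv_k$ also
holds when $k$ ranges over $(n,(1+\gep)n]$ or over $((1-\gep)n,n]$, for any fixed
$\gep\in(0,1)$. It therefore holds for some $\gep=\gep_n$ tending to $0$ slowly enough. For
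this choice, the average of $f_k$ over each of the two intervals is $(\kappa+o(1))v_n$. By
\eqref{slow}, the first average is at least $f_n-o(v_n)$ and the second is at most
$f_n+o(v_n)$. This proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{main}\lowercase{(iii)}}\label{sec:large}

Here $1\le\ga\le\tga$. The sequences $u_n\sim1/\mu_n$ and $\tilde u_n\sim1/\tilde\mu_n$
are slowly varying, $W_n\sim nw_n$, and $U_n/W_n\sim\tilde\mu_n$. The sequence
$t_n=\tilde\mu_np_n+\mu_n\tilde p_n$ is regularly varying with index $-1-\ga\le-2$, and we
must show that $f_n\sim t_n$. Again take $m=\lfloor n/3\rfloor$.

\subsection{The leading terms}

Write the product in \eqref{key} as
\begin{equation}\label{expand}
\tilde u_nJ_n+u_n\tilde J_n+J_n(\tilde J_n+\tilde H_n-\tilde u_n)
+\tilde J_n(H_n-u_n)+H_n\tilde H_n .
\end{equation}
By \eqref{usw} we have $\hat s=\hat u/\hat w$, so \eqref{Kar} shows that
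$S_n\sim U_n/W_n\sim\tilde\mu_n$, which is slowly varying. With \eqref{Zs}, this gives
\[
\bE[J_n\,;\mE]=\sum_{x,y\le m}s_xs_y\,p_{n-x-y}\sim\tilde\mu_n^2\,p_n .
\]
Indeed, for any small $\gep>0$ the terms with $x\vee y>\gep n$ add up to at most
$Cp_n(S_m^2-S_{\gep n}^2)=o(\tilde\mu_n^2p_n)$, and in the other terms
$p_{n-x-y}/p_n=1+O(\gep)+o(1)$. Symmetrically, $\bE[\tilde J_n\,;\mE]\sim\mu_n^2\tilde p_n$.
So the first two terms of \eqref{expand} contribute $(1+o(1))t_n$ to \eqref{key}.

By Lemma~\ref{kernel}(a),(b) and Lemma~\ref{weights}, the contribution of the third term
is, in absolute value, at most
\[
o(\tilde u_n)\,p_nU_n^2\;\bE[V\tilde V\,;\mE]\le o(\tilde u_n)\,p_n\,U_n^2/W_n^2
=o(\tilde\mu_np_n).
\]
In the same way, the fourth term contributes $o(\mu_n\tilde p_n)$. The last term
contributes at most $Cw_nq_m^2$ by Lemma~\ref{kernel}(a), and $nw_nq_m\to0$ by
\eqref{rU0}. Altogether,
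\begin{equation}\label{almost}
f_n+D_n=(1+o(1))\,t_n+o(q_m/n).
\end{equation}

\subsection{The remainder terms}

We claim that $f_n=O(t_n)$. Since $q_m\le1/W_m$, \eqref{almost} shows that
$f_n=O(n^{-3/2})$. So $\gamma_n=\sup_{k\ge n}k^{3/2}f_k$ is finite and nonincreasing, and
$q_m\le2\gamma_m\,m^{-1/2}$. Insert this bound in \eqref{almost} and take the supremum over
all indices from $n$ on. Because $n^{3/2}t_n$ has negative index, we get
\[
\gamma_n\le Cn^{3/2}t_n+o(1)\,\gamma_{\lfloor n/3\rfloor}.
\]
Thus $b_n=\gamma_n/(n^{3/2}t_n)$ satisfies $b_n\le C+\frac12b_{\lfloor n/3\rfloor}$ for
all large $n$. By induction $b_n$ is bounded, which proves the claim.

It follows that $q_m=O(nt_n)$, so the last term of \eqref{almost} is $o(t_n)$. Moreover,
by \eqref{rU0},
\[
D_n\le\Big(\max_{m<i\le n}f_i\Big)\,W_n\,q_m=o(t_n).
\]
Hence \eqref{almost} reduces to $f_n\sim t_n$.\qed

\end{document}
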